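# Brouncker Fractions and Wallis Products of All Orders from the Singular Harmonic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a ladder of trial states for the four-dimensional singular harmonic oscillator whose excess energies are exactly the successive tails of a continued fraction. For parabolic-cylinder states this is Brouncker's fraction. The variational principle then gives two-sided corrections to the Wallis product and its reciprocal. With $n$ factors and $k$ rungs the error has exact order $n^{-2k-2}$, which is optimal for rational corrections of this degree. For $k=n$ it decays like $\tau^{-10n}$ up to powers of $n$, where $\tau$ is the golden ratio. The bounds also converge at fixed coupling, so no semiclassical limit is needed. The quartic state of Ye, Chen and Yin is a limit of our trial family. On the sphere, the same construction gives Euler's sine product with corrections of all orders.

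## 1. Introduction

The partial Wallis products

$$
W_n=\prod_{j=1}^{n}\frac{(2j)^2}{(2j-1)(2j+1)}\tag{1}
$$

approach $\pi/2$ slowly, with an error close to $\pi/(8n)$. The missing factor is governed by Brouncker's continued fraction [1–3],

$$
\mathfrak b(s)=s+\cfrac{1^2}{2s+\cfrac{3^2}{2s+\cfrac{5^2}{2s+\cdots}}},\tag{2}
$$

whose convergents we denote by $\mathfrak b_0=s$, $\mathfrak b_1=s+1/(2s)$, and so on. Friedmann and Hagen brought the product into quantum mechanics by comparing variational and exact hydrogen energies at large angular momentum [4].

Later work varied the trial function [5] and the Hamiltonian [6]. Friedmann and Webb obtained further Gamma-function products for discrete sets of parameters [7]. They noted that one of their products represents the function (2), but its convergents do not arise in their calculation. Ye, Chen and Yin found the Wallis product in exact localization observables [8, 9]. They then treated the four-dimensional singular oscillator with the state $\rho^\nu e^{-a\rho^4}$, obtaining the accuracy ratio [10]

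$$
R_{4d}(\nu)=\frac{\sqrt{2(\nu+3)}}{\nu+2}\,G\!\left(\frac{\nu+2}{2}\right),
\qquad G(z):=\frac{\Gamma(z+\frac12)}{\Gamma(z)} .\tag{3}
$$

All these derivations end in a limit of large quantum number and give an uncorrected product, with error of order $1/n$. In Ref. [10] the limit $R_{4d}\to1$ is taken from Gamma-function asymptotics, which already contain the Wallis formula.

Our aim is to obtain the corrections of every order from the oscillator itself, without that input. We use units $\hbar=m=\omega=1$, in which the lowest energy of the sector $\nu$ is $\nu+2$. The main example is the sequence of parabolic-cylinder states

$$
\Psi_k(\rho)=\rho^\nu D_{-k-1/2}(\sqrt2\,\rho),\qquad k=0,1,2,\ldots .\tag{4}
$$

We show that their excess energies $\Delta_k=E[\Psi_k]-(\nu+2)$ satisfy

$$
2\Delta_k=\frac{(2k+1)^2}{2s+2\Delta_{k+1}},\qquad
E[\Psi_0]=2\,G\!\left(\frac{s+1}{4}\right)^2,\qquad s=2\nu+4 .\tag{5}
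$$

For $k\ge1$, the variational inequality $\Delta_k>0$ is therefore equivalent to the statement that $2E[\Psi_0]$ lies between $\mathfrak b_{k-1}(s)$ and $\mathfrak b_k(s)$. For all $n,k\ge0$ this gives

$$
(-1)^k\left(\frac\pi2-\Pi_{n,k}\right)>0,\qquad
\Pi_{n,k}:=W_n\,\frac{\mathfrak b_k(4n+3)}{4n+2},\tag{6}
$$

together with a reciprocal channel. With $\tau=(1+\sqrt5)/2$, the errors are

$$
\left|\frac\pi2-\Pi_{n,k}\right|
\begin{cases}
\sim \pi\,[(2k+1)!!]^2\,(8n)^{-2k-2}, & k\text{ fixed},\ n\to\infty,\\[2pt]
=O(k^{-4n-2}), & n\text{ fixed},\ k\to\infty,\\[2pt]
=\tau^{-10n}\,n^{O(1)}, & k=n\to\infty .
\end{cases}\tag{7}
$$

Equation (5) is one case of a two-parameter ladder. That ladder also covers the integer sectors of Ref. [10], and it has an analogue on the sphere.

The Gamma- and zeta-function fractions that appear below are classical, and are due to Brouncker, Stieltjes and Ramanujan [3, 11]. Deriving fractions from recurrences between integrals goes back to Euler [12], and our lowering operators are those of the factorization method [13]. The contribution here is the exact energy recursion for the trial states, which makes each pair of consecutive convergents a variational inequality. To our knowledge it gives the first variational derivation of Wallis-type products with corrections of every order.

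Section 2 constructs the ladder and evaluates its first energy. Section 3 derives the corrected Wallis products, and Sec. 4 treats the sphere. Section 5 gives the Coulomb form of the result and concludes.

## 2. Singular oscillator and variational ladder

For the potential $\rho^2/2+g/\rho^2$ and hyperspherical quantum number $L$, define $\nu\ge-1$ by $\nu(\nu+2)=L(L+2)+2g$. The radial Hamiltonian on $L^2(\rho^3d\rho)$ is

$$
\hat H_\nu=-\frac12\left(\frac{d^2}{d\rho^2}+\frac3\rho\frac{d}{d\rho}-\frac{\nu(\nu+2)}{\rho^2}\right)+\frac{\rho^2}{2},\tag{8}
$$

taken with the regular (Friedrichs) boundary condition. Its ground state is $\rho^\nu e^{-\rho^2/2}$, with energy $A:=\nu+2\ge1$.

Put $x=\rho^2$ and $\Psi=\rho^\nu e^{-x/2}u(x)$. Then $\hat H_\nu-A$ acts on $u$ as $-2[xu''+(A-x)u']$. The energy, defined by the quadratic form, is

$$
E[\Psi]=A+2\varepsilon,\qquad
\varepsilon=\frac{\int_0^\infty x^{A}e^{-x}u'^2\,dx}{\int_0^\infty x^{A-1}e^{-x}u^2\,dx}.\tag{9}
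$$

A state is admissible when both integrals converge. The variational principle says that $\varepsilon>0$ unless $u$ is constant.

### The energy recursion

For $a>0$ and $0\le c\le1$, we use the Tricomi function

$$
U(a,c,x)=\frac1{\Gamma(a)}\int_0^\infty e^{-xt}t^{a-1}(1+t)^{c-a-1}dt,
\qquad xU''+(c-x)U'=aU .\tag{10}
$$

It is positive, bounded at infinity, and $O(1+|\ln x|)$ at the origin. Assume that $A':=A+1-2c\ge1$. Starting from $(a_0,c_0,A_0)=(a,c,A)$, set

$$
a_{k+1}=a_k+1-c_k,\qquad c_{k+1}=1-c_k,\qquad A_{k+1}=A_k+1-2c_k .\tag{11}
$$

The $A_k$ alternate between $A$ and $A'$. The $a_k$ are nondecreasing, with $a_{k+2}=a_k+1$. The $k$-th trial state is

$$
\Psi_k=\rho^{A_k-2}e^{-x/2}u_k(x),\qquad u_k=U(a_k,c_k,x),
$$

in the sector $\nu_k=A_k-2$. We write $\varepsilon_k$ for its quotient (9).

We need two standard identities [14, §§13.2, 13.3]:

$$
U'(a,c,x)=-aU(a+1,c+1,x),\qquad U(a,c,x)=x^{1-c}U(a+1-c,2-c,x).
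$$

Together they give the lowering relation

$$
x^{c_k}u_k'=-a_ku_{k+1}.\tag{12}
$$

Let $N_k=\int_0^\infty x^{A_k-1}e^{-x}u_k^2\,dx$, which is finite. By Eq. (12), the numerator in Eq. (9) equals $a_k^2N_{k+1}$. Hence every $\Psi_k$ is admissible, and

$$
\varepsilon_k=a_k^2N_{k+1}/N_k>0 .\tag{13}
$$

The differential equation and two applications of Eq. (12) give

$$
xu_k'+a_ku_k=x^{1-c_k}(x^{c_k}u_k')'=a_ka_{k+1}u_{k+2}.\tag{14}
$$

Eliminating $u_k''$ by the same differential equation, we also find

$$
\frac{d}{dx}\left(x^{A_k+1}e^{-x}u_k'^2\right)
=x^{A_k-1}e^{-x}\left[A_{k+1}\,xu_k'^2+(xu_k'+a_ku_k)^2-a_k^2u_k^2\right].\tag{15}
$$

The function being differentiated equals $a_k^2x^{A_{k+1}}e^{-x}u_{k+1}^2$, so it vanishes at both ends of the half-line. Integrating Eq. (15), and using Eq. (14) with $A_{k+2}=A_k$, gives

$$
N_k=A_{k+1}N_{k+1}+a_{k+1}^2N_{k+2}.
$$

By Eq. (13), this is the energy recursion

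$$
\boxed{\ \varepsilon_k=\frac{a_k^2}{A_{k+1}+\varepsilon_{k+1}}\ }\tag{16}
$$

### Two-sided bounds

Put $\sigma=\sqrt{AA'}\ge1$ and $y_k=A_{k+1}\varepsilon_k/\sigma$. Equation (16) becomes

$$
y_k=\frac{a_k^2}{\sigma+y_{k+1}} .\tag{17}
$$

Let $C_k=p_k/q_k$ be the approximation to $y_0$ obtained by replacing $y_k$ with zero. Both $p_k$ and $q_k$ satisfy $w_{k+1}=\sigma w_k+a_k^2w_{k-1}$, with $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$. Induction gives $y_0=(p_k+p_{k-1}y_k)/(q_k+q_{k-1}y_k)$, and therefore

$$
y_k=\frac{q_k}{q_{k-1}}\,\frac{C_k-y_0}{y_0-C_{k-1}},\qquad k\ge1 .\tag{18}
$$

Thus the variational inequality for $\Psi_k$ is equivalent to $y_0$ lying strictly between $C_{k-1}$ and $C_k$.

The recurrence also gives $p_{k+1}q_k-p_kq_{k+1}=(-1)^k\prod_{j=0}^ka_j^2$. Since $y_0$ lies between $C_{k+2}$ and $C_{k+1}$, subtracting $C_k$ yields

$$
\frac{\sigma\prod_{j=0}^ka_j^2}{q_kq_{k+2}}<(-1)^k(y_0-C_k)<\frac{\prod_{j=0}^ka_j^2}{q_kq_{k+1}} .\tag{19}
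$$

To estimate the denominators, let $\xi_j$ be the positive root of $\xi(\xi-\sigma)=a_j^2$. These roots are nondecreasing in $j$. We claim that

$$
q_k^-:=\frac{\sigma}{\xi_0}\prod_{j=0}^{k-1}\xi_j\ \le\ q_k\ \le\ \prod_{j=1}^{k}\xi_j=:q_k^+ .\tag{20}
$$

This is immediate for $k=0,1$. For $k\ge1$,

$$
\begin{aligned}
q^-_{k+1}&=\sigma q_k^-+(\xi_k-\sigma)\xi_{k-1}\,q^-_{k-1}\le\sigma q_k^-+a_k^2q^-_{k-1},\\
q^+_{k+1}&=\sigma q_k^++(\xi_{k+1}-\sigma)\xi_{k}\,q^+_{k-1}\ge\sigma q_k^++a_k^2q^+_{k-1},
\end{aligned}
$$

so Eq. (20) follows by induction. Substitution into Eq. (19) gives

$$
\frac{\sigma\xi_0^2}{\xi_{k+1}\xi_{k+2}}P_k<(-1)^k(y_0-C_k)<\frac{\xi_0^2\,\xi_k}{\sigma^2}P_k,\tag{21}
$$

where

$$
P_k=\prod_{j=0}^k\frac{a_j^2}{\xi_j^2}=\exp\left(-2\sum_{j=0}^k\operatorname{arsinh}\frac{\sigma}{2a_j}\right).
$$

This estimate uses only Eq. (17), the positivity of the $y_k$, and the monotonicity of the $a_k$.

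For fixed $k$ and $\sigma\to\infty$, both bounds are asymptotic to $\sigma^{-2k-1}\prod_{j=0}^ka_j^2$. For fixed $\sigma$, we have $a_j=j/2+O(1)$, so $P_k=O(k^{-2\sigma})$ and the error is $O(k^{1-2\sigma})$. In particular, $C_k\to y_0$ at every allowed coupling.

### The first energy

We now superpose the quartic states of Ref. [10] with a Gamma weight:

$$
f_\kappa(x)=\int_0^\infty t^{\kappa-1}e^{-t}\,e^{-x^2/(16t)}\,dt=2\left(\frac x4\right)^{\kappa}K_\kappa\!\left(\frac x2\right).\tag{22}
$$

The Bessel form is standard, as is the identity [14, §§10.32, 13.6]

$$
e^{-x/2}U(\tfrac12-\kappa,1-2\kappa,x)=\pi^{-1/2}x^\kappa K_\kappa(x/2).
$$

For $0\le\kappa<\frac12$, the state $\rho^\nu f_\kappa(\rho^2)$ is therefore a multiple of $\Psi_0$, with

$$
a_{2j}=j+\tfrac12-\kappa,\qquad a_{2j+1}=j+\tfrac12+\kappa,\qquad A'=A+4\kappa-1 .
$$

Its norm is a classical integral. Put $z=A/2$ and insert Eq. (22) twice, with variables $t$ and $t'$. Integrating first over $x$, and then over $t+t'$ and $t/(t+t')$, gives

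$$
\begin{aligned}
J_\kappa(A):=\int_0^\infty x^{A-1}f_\kappa^2\,dx
&=2^{2A-1}\Gamma(z)\iint\frac{(tt')^{z+\kappa-1}}{(t+t')^{z}}e^{-t-t'}dt\,dt'\\
&=2^{2A-1}\,\frac{\Gamma(z)\Gamma(z+\kappa)^2\Gamma(z+2\kappa)}{\Gamma(2z+2\kappa)} .
\end{aligned}\tag{23}
$$

This holds for real $\kappa$ whenever $z>0$ and $z+2\kappa>0$.

Integration by parts in Eq. (9), with $f=e^{-x/2}u$, gives

$$
E=\frac{2\int_0^\infty x^Af'^2dx+\frac12\int_0^\infty x^Af^2dx}{\int_0^\infty x^{A-1}f^2dx}=:T+V .\tag{24}
$$

Since $f_\kappa'=-(x/8)f_{\kappa-1}$, Eq. (23) evaluates both terms:

$$
V=\frac{J_\kappa(A+1)}{2J_\kappa(A)}=\frac{2G(z)G(z+\kappa)^2G(z+2\kappa)}{A+2\kappa},\qquad
T=\frac{J_{\kappa-1}(A+3)}{32J_\kappa(A)}=\frac{A+1}{A'}\,V .
$$

For every $\kappa\ge0$ with $A'>0$, the energy is therefore

$$
E(\kappa,\nu)=\frac{4\,G(z)\,G(z+\kappa)^2\,G(z+2\kappa)}{\nu+1+4\kappa},\qquad z=\frac{\nu+2}{2}.\tag{25}
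$$

For $0\le\kappa<\frac12$ and $A'\ge1$, Eqs. (16) and (25) expand this Gamma quotient as a continued fraction. After contraction, it is a special case of Ramanujan's Entry 39 [11].

At $\kappa=\frac12$ the state is the exact ground state. As $\kappa\to\infty$, the function $f_\kappa(\sqrt\kappa\,x)/\Gamma(\kappa)$ tends to $e^{-\rho^4/16}$. In the same limit, the energy minimized over dilations, $2\sqrt{TV}$, tends to $\sqrt{2(\nu+3)}\,G(z)$, which reproduces Eq. (3). This observation uses $G(y)\sim\sqrt y$, a consequence of Eq. (26) below, and is not needed in what follows.

## 3. Wallis channels to all orders

Take $\kappa=\frac14$. Then $c_k=\frac12$, $a_k=(2k+1)/4$ and $A_k=\sigma=A$, so all rungs belong to one Hamiltonian. The states are proportional to those in Eq. (4), because $D_{-p}(\sqrt2\rho)=2^{-p/2}e^{-x/2}U(p/2,\frac12,x)$ [14, §12.7].

Since $G(z)G(z+\frac12)=z$, Eqs. (16) and (25) reduce to Eq. (5). With $s=2A$ we have $\mathfrak b_k(s)=s+4C_k$, and the convergence proved above gives

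$$
2E[\Psi_0]=4\,G\!\left(\frac{s+1}4\right)^2=\mathfrak b(s),\qquad s\ge2 .\tag{26}
$$

The relations $\Gamma(y+1)=y\Gamma(y)$ and $\Gamma(\frac12)=\sqrt\pi$ imply

$$
G(n+1)^2=\frac{\pi(2n+1)}{4W_n},\qquad G\!\left(n+\tfrac12\right)^2=\frac{(2n+1)W_n}{\pi}.\tag{27}
$$

We choose the coupling so that $\nu=2n-\frac12$ with $n\ge0$, or $\nu=2n-\frac32$ with $n\ge1$. These two sequences give, respectively,

$$
\frac\pi2=W_n\,\frac{\mathfrak b(4n+3)}{4n+2},\qquad
\frac2\pi=\frac1{W_n}\,\frac{\mathfrak b(4n+1)}{4n+2}.\tag{28}
$$

By Eq. (19), replacing $\mathfrak b$ with $\mathfrak b_k$ gives a lower bound for even $k$ and an upper bound for odd $k$, in both channels. This proves Eq. (6). For example,

$$
E[\Psi_0]-\frac32=\frac{\pi-3}{2}\quad\left(\nu=-\tfrac12\right),\qquad
E[\Psi_1]-\frac72=\frac{9(22-7\pi)}{9\pi-28}\quad\left(\nu=\tfrac32\right),
$$

so these two variational inequalities give $3<\pi<22/7$.

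### Error rates

The exact error in the first channel is

$$
\frac\pi2-\Pi_{n,k}=\frac{2W_n}{2n+1}\,(y_0-C_k),\qquad \sigma=2n+\tfrac32 .\tag{29}
$$

For $k=0$, the bound $0<y_0<1/(16\sigma)$ first shows that $W_n<\pi/2$, and then that $W_n\to\pi/2$. The Wallis formula thus follows without any Gamma-function asymptotics.

The first two lines of Eq. (7) now follow from the two limits recorded after Eq. (21). For the third line, comparison of a monotone sum with an integral gives

$$
-\ln P_n=2\sum_{j=0}^n\operatorname{arsinh}\frac{4n+3}{2j+1}
=2n\int_0^1\operatorname{arsinh}\frac2t\,dt+O(\ln n).\tag{30}
$$

The integral equals $\operatorname{arsinh}2+2\operatorname{arsinh}\frac12=5\ln\tau$. The remaining factors in Eqs. (21) and (29) lie between fixed powers of $n$, which completes the proof of Eq. (7). Geometric convergence along a diagonal is familiar from Apéry-type accelerations of continued fractions [15].

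The order $n^{-2k-2}$ is optimal, by the usual Padé argument (compare Ref. [16]). Suppose that $\mathfrak b_k$ is replaced in Eq. (6) by a rational function $r(s)$ whose denominator has degree at most $k$, and that the error is $o(n^{-2k-1})$. Then $r-\mathfrak b_k=o(s^{-2k})$ along $s=4n+3$. Its denominator has degree at most $2k$, so it vanishes identically.

For each $k$, the quotients $\Pi_{n,k}/\Pi_{n-1,k}$ are rational in $n$ and form an accelerated infinite product. The first of these is

$$
\pi=3\prod_{n=1}^\infty\left(1+\frac1{(2n+1)^2(4n-1)}\right).
$$

### Integer sectors and the quartic state

The integer sectors $\nu\ge0$ of Ref. [10] are covered by $\kappa=0$. Here $\Psi_0\propto\rho^\nu K_0(\rho^2/2)$, and the ladder alternates between the sectors $\nu$ and $\nu-1$. Equations (16) and (25) give

$$
E(0,\nu)=\frac{4G(z)^4}{\nu+1}
=\nu+2+\cfrac{2\,(1/2)^2}{\nu+1+\cfrac{(1/2)^2}{\nu+2+\cfrac{(3/2)^2}{\nu+1+\cfrac{(3/2)^2}{\nu+2+\cdots}}}} .\tag{31}
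$$

By Eq. (27), the even and odd sectors yield

$$
\left(\frac\pi2\right)^2=W_n^2\,\frac{E(0,2n)}{2n+1},\qquad
\left(\frac2\pi\right)^2=\frac{2n\,E(0,2n-1)}{(2n+1)^2\,W_n^2}.\tag{32}
$$

Keeping $k$ partial quotients again gives alternating bounds, with errors of exact order $n^{-2k-2}$.

Finally, Eqs. (3) and (26) give

$$
R_{4d}(\nu)^2=\frac{2\nu+6}{\mathfrak b(2\nu+5)} .\tag{33}
$$

The ladder therefore brackets the ratio of Ref. [10] to every order and proves that it tends to one. Equation (33) also gives $R_{4d}=1+1/(4\nu)+O(\nu^{-2})$, so the excess energy of the optimal quartic state tends to $\frac14$. The excess energy of $\Psi_0$ in Eq. (4) is less than $1/[8(\nu+2)]$ and tends to zero.

## 4. Spherical oscillator and Euler channel

On the unit four-sphere, with polar angle $0<\chi<\pi/2$, the singular version of the Higgs oscillator [17] is, up to a constant,

$$
\hat H=-\frac12\left(\frac{d^2}{d\chi^2}+3\cot\chi\frac d{d\chi}-\frac{\nu(\nu+2)}{\sin^2\chi}\right)+\frac{\mu(\mu-1)}{2\cos^2\chi}.\tag{34}
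$$

We take the realization with ground state $\sin^\nu\chi\cos^\mu\chi$. For $\mu=0$ this is the sector that is even across the equator. Put $x=\sin^2\chi$, $A=\nu+2$ and $B=\mu+\frac12$. Multiplying the ground state by $u(x)$ raises the energy by $2\varepsilon$, where

$$
\varepsilon=\frac DN,\qquad D=\int_0^1x^A(1-x)^Bu'^2dx,\qquad N=\int_0^1x^{A-1}(1-x)^{B-1}u^2dx .\tag{35}
$$

Choose $u={}_2F_1(\alpha,\beta;B;1-x)$, and set $\gamma=\alpha\beta$ and $c=\alpha+\beta+1-B$. We assume that $0\le c\le1$, that $A\ge1$ and $A'=A+1-2c\ge1$, and that $\gamma\ne0$ at every rung below. Then $u$ is analytic at $x=1$, is at most logarithmic at $x=0$, and satisfies

$$
(1-x)(xu''+cu')=Bxu'+\gamma u .\tag{36}
$$

We use the derivative formula for ${}_2F_1$ and Euler's transformation ${}_2F_1(p,q;r;w)=(1-w)^{r-p-q}\,{}_2F_1(r-p,r-q;r;w)$. They show that $v=x^cu'$ is $-\gamma/B$ times a function of the same kind, with

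$$
(\alpha,\beta,B,c)\mapsto(\alpha+1-c,\ \beta+1-c,\ B+1,\ 1-c).
$$

We take $v$ as the next rung, in the sector $(A',B+1)$. Its norm integral there equals $D$. By Eq. (36), its derivative integral is

$$
\varepsilon_1D=\int_0^1x^{A-1}(1-x)^{B-1}(Bxu'+\gamma u)^2dx .
$$

The counterpart of Eq. (15), again a consequence of Eq. (36), is

$$
B\frac d{dx}\left[x^{A+1}(1-x)^Bu'^2\right]
=x^{A-1}(1-x)^{B-1}\left[BA'x(1-x)u'^2+(Bxu'+\gamma u)^2-\gamma^2u^2\right].
$$

The boundary term $x^{A'}(1-x)^Bv^2$ vanishes at both ends. Integration gives $\gamma^2N=(BA'+\varepsilon_1)D$, and iteration gives

$$
\varepsilon_k=\frac{\gamma_k^2}{(B+k)A_{k+1}+\varepsilon_{k+1}} .\tag{37}
$$

### The sine product

Let $0<\theta<1$, and take $\alpha=-\beta=\theta/2$, $B=\frac12$ and $A=n+\frac12$ with $n\ge1$. Then $c=\frac12$ and $\gamma_k=(k^2-\theta^2)/4$. In terms of the latitude $\varphi=\pi/2-\chi$, the first trial factor is $u=\cos\theta\varphi$. Equation (35) becomes

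$$
4\varepsilon_0=\theta^2\,\frac{1-Q_n}{1+Q_n},\qquad
Q_n=\frac{I_n(\theta)}{I_n(0)},\qquad I_n(\theta)=\int_0^{\pi/2}\cos^{2n}\varphi\,\cos2\theta\varphi\,d\varphi .
$$

Two integrations by parts give the classical relation $(n^2-\theta^2)I_n=n(n-\frac12)I_{n-1}$. Since $Q_0=\sin(\pi\theta)/(\pi\theta)$, we obtain

$$
\frac{\sin\pi\theta}{\pi\theta}=Q_n\prod_{j=1}^n\left(1-\frac{\theta^2}{j^2}\right).\tag{38}
$$

With $s=2n+1$, the energy recursion (37) now determines the remainder:

$$
\frac{1-Q_n}{1+Q_n}=\cfrac{\theta^2}{s+\cfrac{(1^2-\theta^2)^2}{3s+\cfrac{(2^2-\theta^2)^2}{5s+\cdots}}} .\tag{39}
$$

This is a case of Ramanujan's Entry 33 [11]. To justify the infinite fraction, note that for $k\ge1$ the numbers $y_k=\varepsilon_k/(k-\frac12)$ satisfy Eq. (17) with

$$
\sigma=A,\qquad a_k^2=\frac{(k^2-\theta^2)^2}{4(4k^2-1)} .
$$

These $a_k$ increase, and $a_k=k/4+O(1)$. Equation (21), with the index shifted by one, therefore proves convergence for every $n\ge1$. It also shows that keeping $k$ partial quotients gives alternating bounds on $Q_n$ with error $O(n^{-2k-1})$. In particular $Q_n\to1$, which is Euler's sine product for every $\theta\in(0,1)$.

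### Apéry's constant

As a last example, take $\alpha=\beta=1$, $B=2$ and $A\ge2$, so that $c=1$ and $u=-\ln x/(1-x)$. Expanding $1/(1-x)$ gives $N=2\zeta(3,A)$, where $\zeta(3,A)$ is the Hurwitz zeta function. One integration by parts gives $D=(A-1)^{-1}-AN$. Hence

$$
\frac1{2(A-1)\zeta(3,A)}=A+\cfrac{1^4}{2(A-1)+\cfrac{1^4}{3A+\cfrac{2^4}{4(A-1)+\cfrac{2^4}{5A+\cdots}}}},\tag{40}
$$

in the sense that consecutive truncations bracket the left side. This is the Stieltjes–Ramanujan fraction [11, Entry 32]. At integer $A$, the variational principle thus gives two-sided rational bounds for $\zeta(3)$.

## 5. Coulomb-dual interpretation and conclusion

Each state of Sec. 2 has a Coulomb partner. Consider the three-dimensional radial Hamiltonian $\hat H_C$ with potential $-Z/r$ and angular parameter $\lambda=\nu/2$. If $\rho^\nu f(\rho^2)$ has oscillator energy $E$, take the trial state $r^\lambda f(2\eta r)$ with $\eta>0$. Substituting $x=2\eta r$ and using Eq. (24) gives

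$$
\langle\hat H_C\rangle=-\frac{\eta^2}2+\left(\frac{\eta E}2-Z\right)\left\langle\frac1r\right\rangle .
$$

For $\eta=2Z/E$ this equals $-2Z^2/E^2$, while the exact lowest energy is $-2Z^2/A^2$. The Coulomb accuracy ratio is therefore $(A/E)^2$. The inverse-square relation found in Ref. [10] thus holds on every rung, and the Coulomb variational inequalities give the same bounds as the oscillator ones.

For $\kappa=0$ and $\nu=2\ell$, the first partner is the state $r^\ell K_0(\eta r)$ of ordinary hydrogen. The odd rungs have $\lambda=\ell-\frac12$. The ladder therefore alternates between the integer and half-integer sectors that Ref. [10] associates with the MICZ–Kepler problem.

The energy recursion (16) strengthens the variational derivation of the Wallis product in three ways.

1. It replaces a limit with error of order $1/n$ by two-sided bounds of every order, with optimal rational corrections and geometric convergence for $k=n$.
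2. It determines $\pi$ at a fixed coupling, without the correspondence principle or Gamma-function asymptotics.
3. It extends to a continuous family of Gamma quotients and, through Eq. (37), to the sine product and $\zeta(3)$.

## References

1. J. Wallis, *Arithmetica Infinitorum* (Oxford, 1656).
2. J. Dutka, Arch. Hist. Exact Sci. **26**, 115 (1982).
3. S. Khrushchev, Publ. Mat. **50**, 3 (2006).
4. T. Friedmann and C. R. Hagen, J. Math. Phys. **56**, 112101 (2015).
5. O. I. Chashchina and Z. K. Silagadze, Phys. Lett. A **381**, 2593 (2017).
6. I. Cortese and J. A. García, *Wallis formula from the harmonic oscillator*, arXiv:1709.01214.
7. T. Friedmann and Q. Webb, *Euler's reflection formula, infinite product formulas, and the correspondence principle of quantum mechanics*, arXiv:2103.07896.
8. B. Ye, R. Chen and L. Yin, *Quantum realization of the Wallis formula*, arXiv:2604.03662.
9. B. Ye, R. Chen and L. Yin, *Emergence of π from equatorial quantum localization*, arXiv:2604.26638.
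10. B. Ye, R. Chen and L. Yin, *Wallis products from the four-dimensional singular harmonic oscillator*, arXiv preprint (July 2026).
11. B. C. Berndt, *Ramanujan's Notebooks, Part II* (Springer, 1989), Chap. 12.
12. S. Khrushchev, *Orthogonal Polynomials and Continued Fractions: From Euler's Point of View* (Cambridge University Press, 2008).
13. L. Infeld and T. E. Hull, Rev. Mod. Phys. **23**, 21 (1951).
14. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
15. H. Cohen and W. Zudilin, *Variations on a theme of Apéry*, arXiv:2501.10090.
16. X. Cao, Y. Tanigawa and W. Zhai, *The fastest possible continued fraction approximations of a class of functions*, arXiv:1508.00176.
17. P. W. Higgs, J. Phys. A **12**, 309 (1979).
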